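\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[left=1.3in, right=1.3in, top=1.25in, bottom=1.25in]{geometry}
\usepackage[small]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}

\title{Local Coordination and Amenability:\\ A Proof by Induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Hutchcroft, Rospuskova and Tamuz proved that if neighbors in a finite network can make highly correlated choices using only nearby sources of independent randomness, then deleting a small fraction of the edges breaks the network into communities of small radius. Their proof combines an orthogonal expansion, Shapley values and a theorem on simultaneous couplings. We prove their theorem, in the same generality and with the same radius and constant, by one short induction that uses none of these tools. The inductive step needs only Pythagoras' theorem and the Cauchy--Schwarz inequality.
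\end{abstract}

\section{Introduction}

Suppose that each member of a social network must adopt one of two equally good conventions, wants to agree with her neighbors, and can only hear from people within distance $r$. One way to proceed is to split into communities, each of which follows the coin toss of a nearby leader. This works well if few edges run between communities. Can a more elaborate scheme succeed on a network that has no such partition?

\citet*{HRT}, henceforth HRT, show that it cannot. By their main theorem, if some local scheme has inefficiency $\eps$, then some partition into communities of radius $r$ cuts at most a $\sqrt{8\eps}$ fraction of the edges. This holds for binary actions (Theorem~\ref{thm:game} below), and more generally for real-valued local functions of independent random variables (Theorem~\ref{thm:general}).

We give a simpler proof. The idea is to average out the sources of randomness one at a time. When a source is averaged out, each agent's action loses some fraction of its variance. The agents for whom this fraction exceeds a common, uniformly random threshold take that source as their leader. The others rescale their actions to unit variance, and are left with the same problem and one source fewer. An induction shows that two agents end up with different leaders with probability at most twice the $L^2$ distance between their actions (Proposition~\ref{prop:leaders}). The theorem follows by summing over edges.

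\paragraph{Related literature.}

The proof of HRT has two stages. The first assigns to each agent a distribution over leaders, given by the Shapley values of a cooperative game, and bounds the total variation distance between these distributions using a product orthonormal basis and Harsanyi dividends. The second samples from all the distributions at once, by citing the grand coupling theorem of \citet{KT}; see also \citet{AS}. Our induction replaces both stages. We keep HRT's plan of choosing random leaders, and their closing step from leaders to a partition.

The closest subsequent work is by \citet{PK}. For binary actions they simplify the first stage, by revealing the sources in a fixed order and recording the increments of mutual information. This also improves the bound to $O(\eps\log(1/\eps))$, which our argument does not recover. They retain the grand coupling theorem as the second stage. Their entropy argument does not cover general real-valued variables, for which they show that the order $\sqrt{\eps}$ is optimal. Like them, we work with a fixed order of the sources.

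The individual devices that we use are familiar. Assigning vertices to successive centers by random thresholds is a standard way to round multiway cut relaxations \citep{CKR,SV}. So is coupling sequential samplers through one shared uniform variable per step; see \citet{AHM} for a recent example. Thresholding a squared quantity and then applying Cauchy--Schwarz is the heart of the usual proof of Cheeger's inequality \citep[see][]{HLW}. Our contribution is the observation that, once the remaining variables are rescaled, the $L^2$ bound passes through each step with no loss.

\section{Model}

We use the setting of HRT. Let $G=(N,E)$ be a finite undirected graph with at least one edge, where $E$ lists each edge in both directions. Vertices are called agents, and $B_r(i)$ is the ball of radius $r$ around $i$ in the graph distance.

In the coordination game with radius of communication $r$, the agents draw their plans independently. The plan $\sigma_i$ of agent $i$ consists of a message to each agent in $B_r(i)$, and a rule that turns the messages she receives into an action $a_i\in\{-1,+1\}$. Thus $a_i$ is a function of $(\sigma_k)_{k\in B_r(i)}$. Here and below, functions are measurable. The \emph{expected inefficiency} of a strategy profile is
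\[
    \frac{1}{|E|}\sum_{(i,j)\in E}\E\,|a_i-a_j|.
\]
A profile is \emph{action-symmetric} if the law of every plan is unchanged when the names of the two actions are swapped. Swapping the names in all the plans negates all the actions, so such a profile has $\E[a_i]=0$ for every $i$.

\subsection{Amenable graphs}

\begin{definition}
\label{def:amenable}
The graph $G$ is $(\eps,r)$-amenable if $N$ can be split into connected communities, each contained in $B_r(\ell)$ for some $\ell\in N$, so that at most $\eps|E|$ elements of $E$ join different communities.
\end{definition}

The center $\ell$ need not belong to the community. This is the property that HRT's proof establishes, and it is equivalent to the definition used by \citet{PK}. The wording of HRT's definition also asks that the center be a member. We show in Appendix~\ref{app:centers} that their general theorem is false under that reading, although it holds with $2r$ in place of $r$.

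\section{Efficient coordination implies amenability}

The following two results are Theorems 2 and 3 of HRT. The first concerns the game.

\begin{theorem}[HRT]
\label{thm:game}
If some action-symmetric strategy profile with radius of communication $r$ has expected inefficiency $\eps$, then $G$ is $(\sqrt{8\eps},r)$-amenable.
\end{theorem}

The second is purely probabilistic. We write $\|X\|=\sqrt{\E[X^2]}$.

\begin{theorem}[HRT]
\label{thm:general}
Let $(Z_k)_{k\in N}$ be independent random variables. For each $i\in N$, let $X_i$ be a real-valued function of $(Z_k)_{k\in B_r(i)}$ with $\E[X_i]=0$ and $\|X_i\|=1$. Then $G$ is $(\sqrt{8\eps},r)$-amenable whenever
\[
    \frac{1}{|E|}\sum_{(i,j)\in E}\frac12\|X_i-X_j\|^2\le\eps .
\]
\end{theorem}

To deduce Theorem~\ref{thm:game}, take $Z_k=\sigma_k$ and $X_i=a_i$, and note that $|a_i-a_j|=\frac12(a_i-a_j)^2$. To prove Theorem~\ref{thm:general}, we give each agent a random leader among the sources on which she depends.

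\subsection{Choosing leaders}

The graph plays no role in the next proposition. The leaders are defined on an auxiliary probability space.

\begin{proposition}
\label{prop:leaders}
Let $Z_1,\dots,Z_n$ be independent. For each $i$ in a finite set $I$, let $B_i\subseteq\{1,\dots,n\}$, and let $X_i$ be a real-valued function of $(Z_k)_{k\in B_i}$ with $\E[X_i]=0$ and $\|X_i\|=1$. Then there are jointly distributed random variables $L_i\in B_i$ such that
\[
    \Pr[L_i\ne L_j]\le 2\|X_i-X_j\|\qquad\text{for all } i,j\in I.
\]
\end{proposition}

\begin{proof}
We induct on $n$. If $n=0$ then $I$ is empty, since no constant has mean zero and norm one. For $n\ge1$, let
\[
    Y_i=\E[X_i\mid Z_1,\dots,Z_{n-1}],\qquad R_i=X_i-Y_i,\qquad c_i=\|Y_i\|.
\]
Conditional expectation is an orthogonal projection, so by Pythagoras
\begin{equation}
\label{eq:pythagoras}
    \|R_i\|^2+c_i^2=1,\qquad
    \|R_i-R_j\|^2+\|Y_i-Y_j\|^2=\|X_i-X_j\|^2 .
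\end{equation}
By independence, $Y_i$ is obtained from $X_i$ by integrating out $Z_n$. Hence it is a mean-zero function of $(Z_k)_{k\in B_i\setminus\{n\}}$, and it equals $X_i$ if $n\notin B_i$.

Apply the induction hypothesis to the variables $X_i'=Y_i/c_i$, for those $i$ with $c_i>0$, to get leaders $L_i'\in B_i\setminus\{n\}$. Let $U$ be uniform on $[0,1)$ and independent of these leaders, and set
\[
    L_i=\begin{cases}
        L_i' & \text{if } U<c_i^2,\\
        n & \text{otherwise.}
    \end{cases}
\]
Then $L_i\in B_i$, because $c_i=1$ when $n\notin B_i$.

Fix $i$ and $j$, labeled so that $c_i\le c_j$. Their leaders differ exactly when $c_i^2\le U<c_j^2$, or when $U<c_i^2$ and $L_i'\ne L_j'$. Since $\|R_j\|\le\|R_i\|$, the first event has probability
\[
    c_j^2-c_i^2=\bigl(\|R_i\|+\|R_j\|\bigr)\bigl(\|R_i\|-\|R_j\|\bigr)
    \le 2\|R_i\|\,\|R_i-R_j\| .
\]
The second event is empty if $c_i=0$. Otherwise, by the induction hypothesis, it has probability at most $2c_i^2\|X_i'-X_j'\|$. This is at most $2c_i\|Y_i-Y_j\|$, because
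\[
    c_i^2\|X_i'-X_j'\|^2\le c_ic_j\|X_i'-X_j'\|^2
    =2c_ic_j-2\E[Y_iY_j]\le\|Y_i-Y_j\|^2 .
\]
Adding the two bounds, and then using Cauchy--Schwarz in $\mathbb{R}^2$ together with \eqref{eq:pythagoras}, we get
\[
    \Pr[L_i\ne L_j]\le 2\|R_i\|\,\|R_i-R_j\|+2c_i\|Y_i-Y_j\|
    \le 2\|X_i-X_j\| . \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{proof}
Number the agents $1,\dots,n$, and apply Proposition~\ref{prop:leaders} with $B_i=B_r(i)$. Let $D=\{(i,j)\in E: L_i\ne L_j\}$. By Cauchy--Schwarz,
\[
    \E|D|\le 2\sum_{(i,j)\in E}\|X_i-X_j\|
    \le 2\sqrt{|E|\cdot 2\eps|E|}=\sqrt{8\eps}\,|E| .
\]
Fix an outcome with $|D|\le\sqrt{8\eps}\,|E|$, and take the communities to be the connected components of $(N,E\setminus D)$. Only edges of $D$ join different communities. All members of a community have the same leader $\ell$, who is within distance $r$ of each of them, so the community is contained in $B_r(\ell)$.
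\end{proof}

The proof is now complete. Two remarks relate it to the argument of HRT.

\begin{remark}
Unwinding the induction gives $\Pr[L_i\le k]=\mathrm{Var}(\E[X_i\mid Z_1,\dots,Z_k])$. So $\Pr[L_i=k]$ is the marginal contribution of $k$ to its predecessors in the cooperative game $S\mapsto\mathrm{Var}(\E[X_i\mid (Z_s)_{s\in S}])$. If the sources were numbered uniformly at random, the law of $L_i$ would be HRT's Shapley influence distribution.
\end{remark}

\begin{remark}
The grand coupling theorem bounds $\Pr[L_i\ne L_j]$ by twice the total variation distance between the laws of $L_i$ and $L_j$. The threshold rule satisfies no such bound, with any constant. Let the $Z_k$ be fair signs, and let $X_i$ and $X_j$ be the normalized sums of $Z_2,\dots,Z_n$ and of $Z_1,\dots,Z_n$. The laws of the two leaders are at distance $1/n$, while
\[
    \Pr[L_i\ne L_j]=\frac{1}{n-1}\sum_{k=2}^n\frac1k\sim\frac{\log n}{n}.
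\]
So the induction is not a proof of that theorem in disguise. The cruder rule suffices because we measure distances in $L^2$ throughout.
\end{remark}

\section{Conclusion}

The passage from local coordination to amenability can be made one source at a time. Proposition~\ref{prop:leaders} treats each pair of agents separately, so the same proof covers weighted edges and the arbitrary patterns of access to sources considered by \citet{PK}. It also covers $\mathbb{R}^d$-valued variables, with products read as inner products.

Independence enters only once, to ensure that averaging out $Z_n$ creates no new dependence and leaves unchanged the variables that did not depend on $Z_n$. HRT conjecture that a similar theorem holds when one assumes only that the actions of distant sets of agents are independent. In that setting there need not be any sources to average out, and our argument does not apply.

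\appendix

\section{Centers of communities}
\label{app:centers}

This appendix explains our reading of Definition~\ref{def:amenable}. It is not used in the proofs above.

Suppose that each community is required to contain its center. A subset of $B_r(\ell)$ lies within distance $2r$ of each of its own members, so Theorems~\ref{thm:game} and~\ref{thm:general} still hold with radius $2r$ in the conclusion. The following example shows that Theorem~\ref{thm:general} fails with radius $r$, even if $\sqrt{8\eps}$ is replaced by any other function of $\eps$ that tends to zero with $\eps$. We count unordered edges, which does not affect proportions.

Let $r=1$ and $m\ge5$. Start with a clique on $2m^2+1$ vertices, which we call hubs. Give each hub its own copy of the complete bipartite graph $K_{m,m}$, and join the hub to all $2m$ vertices of that copy by edges that we call spokes. The total number of edges is
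\[
    (2m^2+1)(m^2+m^2+2m)\le 5m^4,
\]
and the spokes make up a fraction $1/(m+1)$ of them.

Let each hub toss a fair sign, which all the vertices of its copy adopt. Let one hub toss a further fair sign, which all the hubs adopt. All tosses are independent. Then $\frac12\|X_i-X_j\|^2$ is $1$ on the spokes and $0$ on the other edges, so the hypothesis of Theorem~\ref{thm:general} holds with $\eps=1/(m+1)$.

Now take any partition in which every community $C$ has a designated center $\ell\in C$ with $C\subseteq B_1(\ell)$. If at least $m^2+1$ hubs are centers, they lie in different communities, and at least $\binom{m^2+1}{2}\ge m^4/2$ edges are cut.

Otherwise, at least $m^2+1$ hubs are not centers. Let $k$ be one of them, and let $\{u,v\}$ be an uncut edge in its copy of $K_{m,m}$. The center of the community of $u$ and $v$ lies in $B_1(u)\cap B_1(v)=\{u,v,k\}$, so it is $u$ or $v$. Thus every uncut edge of the copy joins one of its $2m$ vertices to that vertex's center, and there are at most $2m$ such edges. In total, at least $(m^2+1)(m^2-2m)\ge m^4/2$ edges are cut.

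In both cases at least a tenth of the edges are cut, however large $m$ is. For $m\ge800$ this exceeds $\sqrt{8\eps}$.

\end{document}
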